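\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Pt}{\mathcal P_t}
\newcommand{\E}{\mathbb E}

\title{Quantum Gauged Neural Network:\\ Absence of the Coulomb Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The phase structure of the three-dimensional U(1) gauged neural network is studied without the mean-field approximation. The model is a compact lattice Higgs theory with matter of unit charge, so Wilson loops do not detect confinement. We use instead two gauge-invariant order parameters that measure learning and recalling. Let the neuron couplings satisfy $\beta(|c_1|+4|c_3|)<1/3$, and let the gauge coupling $c_2$ be arbitrary. We prove that every function of the synapses carrying opposite charges at distance $R$ has mean relaxation rate at least $\sigma R$, with $\sigma>0$. Both order parameters then vanish. Thus the Coulomb phase is absent from the whole strip in which mean-field theory predicts it at large $c_2$. We also prove that the network learns and recalls at large $c_1$, and that the Z(2) network does have a Coulomb phase. The quantum effects therefore remove this phase, and do not just shift its boundary.
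\end{abstract}

\section{Introduction}
\label{sec:intro}

Neural networks describe memory as a collective property of many simple units. In the Hopfield model \cite{hopfield} the neurons evolve while the synaptic weights stay fixed. In the Z(2) gauged network \cite{matsui,kms} the weights evolve too, as a gauge field.

Fujita and Matsui \cite{fm} replaced Z(2) by U(1) in order to include quantum effects. Their mean-field theory (MFT) gives three phases. The Higgs phase learns and recalls, the Coulomb phase only learns, and the confinement phase does neither. They found the confinement region to be larger than for Z(2), and they suspected that the Coulomb phase is an artifact of MFT for some couplings.

Without neurons the question is well understood. Polyakov \cite{polyakov} argued that monopoles confine charges at every coupling. The area law was proved by G\"opfert and Mack \cite{gm} for the Villain action and recently by Tomar \cite{tomar} for the Wilson action. See also Ref.~\cite{chatterjee}. Tomar's theorem allows Higgs fields only if they are neutral under U(1).

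The neurons have unit charge. They screen Wilson loops, and the Higgs and confinement regions are analytically connected \cite{os,fs}. The effect of charged matter on Polyakov's mechanism has been studied by the renormalization group \cite{kns,hs} and by simulations \cite{wenzel}. Greensite and Matsuyama \cite{gm1,gm2} proposed a criterion that remains meaningful with matter, called separation-of-charge confinement. It requires that two charges dressed by an \emph{arbitrary} function of the gauge field have an energy that diverges with their distance. To our knowledge, no bound of this kind that is linear in the distance has been proved at weak gauge coupling in the presence of unit-charge matter.

In this paper we prove such a bound, at every gauge coupling, for the generator of the time evolution of the network. It excludes the Coulomb phase up to the mean-field value of the neuron coupling. The proof needs neither duality nor correlation inequalities, and the couplings may have either sign. In Sect.~\ref{sec:model} we define the model and its order parameters. In Sect.~\ref{sec:phase} we prove the results and compare them with MFT. Sect.~\ref{sec:discussion} contains conclusions and open problems.

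\section{Quantum Gauge Model}
\label{sec:model}

We first recall the energy and the dynamics of Ref.~\cite{fm}. Then we give a gauge-invariant meaning to learning and recalling.

\subsection{U(1) Gauge Model}

We work on the cube $\Lambda=\{0,\dots,L\}^3$ with free boundary conditions. Each site carries a neuron $S_x=e^{i\varphi_x}$, and each link $e=(x,\mu)$ a synapse $J_e=e^{i\theta_e}$. For a path $\gamma$, let $J(\gamma)$ be the product of the $J_e$ along it, conjugated on links traversed backwards. With $g_i=\beta c_i$, the energy $H=\beta E$ is
\begin{gather}
H=-g_2\sum_p\cos(d\theta)_p-\sum_e h_e,\\
h_e={\rm Re}\,(\bar S_{x+\mu}A_eS_x),\qquad A_e=g_1J_e+g_3\sum_\gamma J(\gamma).\nonumber
\end{gather}
Here $(d\theta)_p$ is the circulation of $\theta$ around the plaquette $p$. The last sum is over the three-link bypaths from $x$ to $x+\mu$ in $\Lambda$. There are at most four of them, so
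\begin{equation}
|A_e|\le\kappa\equiv|g_1|+4|g_3|.
\end{equation}
The Z(2) model has the same energy with $S_x,J_e=\pm1$.

We write $\langle\cdot\rangle$ for the average with weight $e^{-H}$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the corresponding inner product and norm. The average over the neurons at fixed synapses is $\Pi\psi=\langle\psi\rangle_J$. The operator $\Pi$ is the orthogonal projection onto functions of $J$.

A gauge transformation is $\varphi_x\to\varphi_x+\chi_x$, $\theta_{x\mu}\to\theta_{x\mu}+\chi_{x+\mu}-\chi_x$. An observable has \emph{charge $(x,y)$} if this multiplies it by $e^{i(\chi_y-\chi_x)}$. Examples are $S_y\bar S_x$ and $J(\gamma)$ for a path from $x$ to $y$. Distances are taken in the maximum norm, and $R=|x-y|\ge1$. The constants $C$ and $c$ are positive, depend at most on the $g_i$, and may change from line to line.

\subsection{Time Evolution}

The U(1) network follows the Langevin equations
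\begin{equation}
\dot\theta_e=-\partial_eH+\sqrt2\,\eta_e,\qquad
\dot\varphi_x=-\alpha\,\partial_xH+\sqrt{2\alpha}\,\eta_x ,
\end{equation}
where the $\eta$ are independent white noises and $\alpha>0$ is the relative speed of the neurons. Observables evolve by $e^{-t\G}$. The operator $\G\ge0$ is self-adjoint, commutes with gauge transformations, and has the Dirichlet form
\begin{equation}
\D(\psi)=(\psi,\G\psi)=\sum_e\|\partial_e\psi\|^2+\alpha\sum_x\|\partial_x\psi\|^2 .
\end{equation}
Thus $\D(\psi)/\|\psi\|^2$ is the mean relaxation rate of $\psi$.

The Z(2) network follows the Metropolis algorithm, with flips proposed at rate $1$ on links and at rate $\alpha$ on sites. If $\psi^e$ and $\psi^x$ denote $\psi$ after a flip, then
\[
\D(\psi)\le\frac12\sum_e\|\psi^e-\psi\|^2+\frac\alpha2\sum_x\|\psi^x-\psi\|^2 .
\]

\subsection{Order Parameters}

The MFT order parameters $\langle J_e\rangle$ and $\langle S_x\rangle$ vanish by Elitzur's theorem \cite{elitzur}, so we must replace them.

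Recalling means that the synapses fix the relative phase of distant neurons. We measure it by
\begin{equation}
\M(x,y)=\big\langle\,|\langle S_y\bar S_x\rangle_J|^2\big\rangle .
\end{equation}
This is a two-point version of the spin-glass order parameter of Ref.~\cite{gm2}.

Learning means that the synapses hold a pattern $\xi$, in the sense that $J_{x\mu}\approx\xi_{x+\mu}\bar\xi_x$, and that this pattern survives the noise for some time. Any rule for reading $\xi_y\bar\xi_x$ from the synapses is a function $f(J)$ of charge $(x,y)$. We optimize over all rules and set, for $t>0$,
\begin{equation}
\Pt(x,y)=\sup\big|(f',e^{-t\G}f)\big| .
\end{equation}
The supremum is over functions $f,f'$ of $J$ alone, of charge $(x,y)$ and norm one. So $\Pt$ is the best equilibrium correlation between two readings a time $t$ apart.

A phase learns (recalls) if $\Pt$ ($\M$) stays away from zero as $R\to\infty$, uniformly in $L$. A Coulomb phase learns but does not recall. The name is appropriate, as the case of noncompact $\theta$ shows. There one may take $f=\exp(i\sum_e{\cal E}_e\theta_e)$, where $\cal E$ is the electrostatic field of the two charges. Then $\D(f)=\sum_e{\cal E}_e^2$ is bounded in $R$, and $\Pt\ge e^{-t\D(f)}$ by Jensen's inequality.

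In both models recalling implies learning:
\begin{equation}
\Pt\ge\frac{\M}{4}\,e^{-16\alpha t/\M}.
\label{recalllearn}
\end{equation}
To see this, put $\psi=S_y\bar S_x$ and $f=\Pi\psi/\|\Pi\psi\|$, so that $(f,\psi)=\sqrt\M$. Let $Q$ be the spectral projection of $\G$ on $[0,16\alpha/\M]$. Since $\D(\psi)\le4\alpha$, we have $\|(1-Q)\psi\|^2\le\M/4$. Hence $\|Qf\|\ge|(f,Q\psi)|\ge\sqrt\M/2$, which gives (\ref{recalllearn}).

\section{Phase Structure}
\label{sec:phase}

The following statements hold for all $L$ and all distinct $x,y\in\Lambda$. The first is the main result.

\begin{theorem}
\label{th:conf}
In the U(1) model let $\kappa<1/3$, and let $g_2$ be any real number. There is $\sigma>0$, depending only on the $g_i$, such that every smooth function $f(J)$ of charge $(x,y)$ satisfies
\begin{equation}
\D(f)\ge\sigma R\,\|f\|^2 .
\label{main}
\end{equation}
Moreover, for all $\alpha,t>0$,
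\begin{equation}
\Pt(x,y)\le\frac{C(1+t^{-1})}{R},\qquad \M(x,y)\le(3\kappa)^{2R}.
\label{vanish}
\end{equation}
\end{theorem}

The order $R$ in (\ref{main}) is optimal, because a shortest path has $\D(J(\gamma))\le3R$.

\begin{theorem}
\label{th:higgs}
In the U(1) model, for all $g_2,g_3$ there is $g_*<\infty$ such that $\M(x,y)\ge1/2$ whenever $g_1\ge g_*$.
\end{theorem}

\begin{theorem}
\label{th:z2}
In the Z(2) model let $g_1,g_3\ge0$ and $g_2\ge2$. Then $\Pt(x,y)\ge e^{-Ct}$. If also $\kappa<1/6$, then $\M(x,y)\le(6\kappa)^{2R}$.
\end{theorem}

\subsection{Effective Theory of Synapses}
\label{ssec:eff}

We first integrate out the neurons. The synapses may frustrate them, so we need an estimate that is uniform in $J$. Let $\nu_B$ be the probability distribution of one neuron with weight $\exp{\rm Re}(\bar BS)$.

\begin{lemma}
\label{lem:site}
If a real function $F$ on the circle satisfies $|F(S)-F(S')|\le|S-S'|$, then $|\nu_B(F)-\nu_{B'}(F)|\le\frac12|B-B'|$.
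\end{lemma}

\begin{proof}
Extend $F$ to the unit disc with the same Lipschitz constant. The extension has Dirichlet integral at most $\pi$. The harmonic extension minimizes this integral and gives the value $4\pi\sum_{n\ge1}n|F_n|^2$, where $F_n$ are the Fourier coefficients. Hence $\sum_{n\ge1}n|F_n|^2\le1/4$.

Write $B=se^{i\chi}$ and $m_n=I_n(s)/I_0(s)$, with $I_n$ the modified Bessel functions. Then
\[
\nu_B(F)=F_0+2\,{\rm Re}\sum_{n\ge1}F_n\,m_n\,e^{in\chi}.
\]
The Bessel recurrences give
\[
m_n'=\frac{nm_n}{s}+(m_{n+1}-m_1m_n)=-\frac{nm_n}{s}+(m_{n-1}-m_1m_n).
\]
The first bracket is nonpositive by the Tur\'an inequality $I_{n-1}I_{n+1}\le I_n^2$. The second is nonnegative because $m_n\le m_{n-1}$ and $m_1\le1$. So $|m_n'|\le nm_n/s$, and the derivative of $m_ne^{in\chi}$ in any unit direction of the $B$ plane has modulus at most $nm_n/s$.

Summing $(2n/s)I_n^2=I_n(I_{n-1}-I_{n+1})$ over $n\ge1$ gives $\sum nm_n^2=sm_1/2\le s^2/4$. By the Schwarz inequality, the gradient of $\nu_B(F)$ is at most $2\cdot\frac12\cdot\frac12=\frac12$.
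\end{proof}

Changing a neighbor from $S$ to $S'$ changes the local field by at most $\kappa|S-S'|$. By Lemma~\ref{lem:site}, the Dobrushin coefficients in the Wasserstein distance are at most $\kappa/2$. Their sum over the six neighbors is at most $3\kappa<1$.

Dobrushin's comparison theorem \cite{dobrushin,follmer} then gives the following. Suppose that two neuron distributions have the same single-site conditional laws, of the above form, at all sites at distance less than $k$ from $w$. Then they can be coupled so that
\begin{equation}
\E|S_w-S'_w|\le2(3\kappa)^k .
\label{comparison}
\end{equation}
Apply this at $w=y$ to the two distributions conditioned on $S_x=\pm1$. By the global rotation symmetry, the means of $S_y$ are $\pm\langle S_y\bar S_x\rangle_J$. This proves the bound on $\M$ in (\ref{vanish}). For Z(2), the bound $|\tanh B-\tanh B'|\le|B-B'|$ replaces Lemma~\ref{lem:site}, and the same argument proves the bound on $\M$ in Theorem~\ref{th:z2}.

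Let $Q(z,r)$ be the cube of radius $r$ centered at $z$.

\begin{lemma}
\label{lem:eff}
For $\kappa<1/3$, the marginal distribution of $\theta$ has weight $e^{-U(d\theta)}$, with
\[
U(F)=\sum_{z\in\Lambda}\sum_{r\ge1}\Phi_{z,r}(F).
\]
Each $\Phi_{z,r}$ is defined for all real plaquette fields $F$. It is smooth, $2\pi$-periodic in each $F_p$, and depends only on the plaquettes in $Q(z,r)\cap\Lambda$. It is bounded by $Ce^{-cr}$, and so are its first and second partial derivatives.
\end{lemma}

\begin{proof}
Put the $g_2$ terms into the $\Phi_{z,1}$. The logarithm of the neuron partition function is $\sum_e\int_0^1\langle h_e\rangle_s\,ds$, where $\langle\cdot\rangle_s$ is the neuron average with weight $\exp(s\sum_eh_e)$.

For $r\ge2$ let $\langle\cdot\rangle_{s,z,r}$ be the same average with only the links in $Q(z,r-1)$ kept in the sum. Define
\[
M_{z,1}=0,\qquad M_{z,r}=\sum_\mu\int_0^1\langle h_{(z,\mu)}\rangle_{s,z,r}\,ds .
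\]
The difference $\Delta_{z,r}=M_{z,r}-M_{z,r-1}$ is a gauge-invariant function of the links in $Q(z,r)\cap\Lambda$. It vanishes for large $r$, and $\sum_{z,r}\Delta_{z,r}$ is the logarithm above. By (\ref{comparison}), $|\Delta_{z,r}|\le Ce^{-cr}$.

Each $\theta_e$ enters a bounded number of the $h_{e'}$. Hence every partial derivative of $\Delta_{z,r}$ of order at most three is a bounded sum of cumulants of bounded variables, and is at most $C$. Taking finite differences with step $e^{-cr/3}$, we find that the first and second derivatives are at most $Ce^{-cr/3}$.

Now go to the axial gauge in the box $Q(z,r)\cap\Lambda$. Each link angle becomes a signed sum of $O(r)$ plaquette angles of that box. Substitute the same sums of the $F_p$ into $-\Delta_{z,r}$, and call the result $\Phi_{z,r}(F)$. The chain rule adds only powers of $r$, which we absorb by reducing $c$.
\end{proof}

\subsection{Confinement Phase}
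\label{ssec:conf}

We may assume $|x_3-y_3|=R$. Fix one of the $R$ planes of half-integer height that separate $x$ from $y$. We shall find a length $\ell$ and a constant $C_0$, depending only on the $g_i$, such that
\begin{equation}
\|f\|^2\le C_0\sum_{e\in{\rm slab}}\|\partial_ef\|^2 .
\label{slab}
\end{equation}
The slab consists of the links within $C\ell$ of the plane. Summing (\ref{slab}) over the planes gives (\ref{main}), since each link is counted at most $C\ell$ times.

The idea is to shift $\theta$ by a random field built from an auxiliary two-dimensional Villain model at high temperature. Its vortices are monopoles, and we put them where the action has been removed. Given the shifted field, the auxiliary model is still at high temperature. Its U(1) symmetry then forces $f$ to fluctuate.

Reduction to slabs goes back to Durhuus and Fr\"ohlich \cite{df}, and was combined with Poincar\'e inequalities at strong coupling in Ref.~\cite{cns}. Adding noise and conditioning on the result is a known way to prove such inequalities \cite{bb}.

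Throughout, we view plaquette fields as flows on the dual lattice of $\mathbb Z^3$. A divergence-free flow supported in a box equals $d\tau$ for a real link field $\tau$ supported in that box. Links and plaquettes outside $\Lambda$ are ignored by $U$ and $f$.

\medskip\noindent{\bf (I) Holes in the action.}
Let $\rho$ and $N$ be powers of two, to be chosen later, and put $\ell=8\rho N$. Until they are chosen, $C$ is independent of both, while $C_\rho$ may depend on $\rho$.

Draw in the plane a square grid of mesh $\ell$ whose vertices are dual sites. Keep a finite rectangular patch of it that extends far beyond $\Lambda$. For each vertex $v$ consider the $N$ points $o_{v,i}=v+8\rho i\hat1$, $0\le i<N$, and define
\[
U_{v,i}=\sum_{|z-o_{v,i}|\le2\rho}\ \sum_{r\le\rho}\Phi_{z,r},\qquad
\Psi_v=\ln\sum_ie^{U_{v,i}} .
\]
The function $U_{v,i}$ depends only on the plaquettes in $Q(o_{v,i},3\rho)$, and these cubes are disjoint. It is bounded by $C_\rho$, as are its first two derivatives.

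Given $\theta$, choose an index $i(v)$ independently for each $v$, with probabilities
\[
\pi_{v,i}=e^{U_{v,i}(d\theta)-\Psi_v(d\theta)}\le C_\rho/N .
\]
We call $o_v=o_{v,i(v)}$ the \emph{center} of $v$. Given the centers, $\theta$ has weight $e^{-\tilde U(d\theta)}$, where
\begin{equation}
\tilde U=U-\sum_vU_{v,i(v)}+\sum_v\Psi_v .
\label{tildeU}
\end{equation}
Every $\Phi_{z,r}$ with $r\le\rho$ that remains after the subtraction has its cube at distance more than $\rho$ from all centers.

\medskip\noindent{\bf (II) Monopole fields.}
Let $b=(v,v')$ run over the interior edges of the patch, each with a fixed orientation. We construct a unit flow $\omega_b$ from $o_v$ to $o_{v'}$, supported within $C\ell$ of $v$, such that
\begin{equation}
|\omega_b(p)|\le C\,\big(1+{\rm dist}(p,\{o_v,o_{v'}\})\big)^{-2}.
\label{flow}
\end{equation}
Let $Y$ be uniform in $\{0,\dots,\ell-1\}^3$, and let $Y_j$ be $Y$ reduced modulo $2^j$. Join the points
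\[
o_v,\ o_v+Y_1,\ o_v+Y_2,\ \dots,\ o_v+Y,\ o_{v'}+Y,\ \dots,\ o_{v'}+Y_1,\ o_{v'}
\]
by moving along the axes in a fixed order. Let $\omega_b$ be the mean flow of this path.

The piece between $Y_j$ and $Y_{j+1}$ stays within $2^{j+1}$ of its center and has length at most $3\cdot2^j$. Its position is uniform on $8^j$ sites, independently of its shape. So it uses a given dual link with probability at most $3\cdot4^{-j}$. For the middle piece the corresponding bound is $C\ell^{-2}$. Summing over the pieces proves (\ref{flow}).

In three dimensions (\ref{flow}) is square summable. We get $|\omega_b|_2^2\le C$, and the plaquettes farther than $\rho$ from both centers contribute at most $C/\rho$.

For real numbers $u_b$ put $W(u)=\tilde U(F+\sum_bu_b\omega_b)$. We claim that, uniformly in $F$, $u$ and the centers,
\begin{equation}
|\partial_b\partial_{b'}W|\le K_{bb'},\qquad
\sum_{b'}K_{bb'}\le\varepsilon\equiv\frac C\rho+\frac{C_\rho}N ,
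\label{hessian}
\end{equation}
for a symmetric matrix $K$.

Consider first the remaining terms $\Phi_{z,r}$ with a given $r$. By Lemma~\ref{lem:eff} and the Schwarz inequality, they contribute at most
\[
Ce^{-cr}\sum_z\ \sum_{p,p'\subset Q(z,r)}|\omega_b(p)\,\omega_{b'}(p')|\le Cr^6e^{-cr}|\omega_b|_2|\omega_{b'}|_2 .
\]
For fixed $b$, the left side vanishes for all but $Cr^2$ edges $b'$. If $r\le\rho$, only plaquettes farther than $\rho$ from all centers occur, so the product of norms may be replaced by $C/\rho$. The sum over $r>\rho$ is exponentially small in $\rho$. These terms therefore give the first part of $\varepsilon$.

Next, dropping the index $v$,
\[
\partial_b\partial_{b'}\Psi=\sum_i\pi_i\big(\partial_b\partial_{b'}U_i+\partial_bU_i\,\partial_{b'}U_i\big)
-\sum_i\pi_i\partial_bU_i\sum_j\pi_j\partial_{b'}U_j .
\]
Each derivative of $U_i$ along $\omega_b$ costs $C_\rho$ times the norm of $\omega_b$ in the $i$-th cube. The cubes are disjoint and $\pi_i\le C_\rho/N$, so the Schwarz inequality bounds the whole expression by $C_\rho/N$. For fixed $b$, only a bounded number of pairs $(v,b')$ contribute. This proves (\ref{hessian}).

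We now fix $\lambda=10^{-5}$, and choose first $\rho$ and then $N$ so that $\varepsilon\le10^{-7}$.

\medskip\noindent{\bf (III) Random shift.}
Let $X$ run over the squares of the patch. Let ${\bf1}_X$ be the link field that equals one on the upward links piercing $X$ and zero elsewhere. Then $d{\bf1}_X$ is the unit flow around $X$.

Let $\gamma_b$ be the unit flow along $b$, and $\gamma_v$ the straight unit flow from $v$ to $o_v$. For numbers $a_X$, let $(\nabla a)_b$ be their difference across $b$, with the sign such that
\[
d\sum_Xa_X{\bf1}_X=\sum_b(\nabla a)_b\gamma_b\quad\hbox{on }\Lambda .
\]
Viewed as a flow on the grid, $\nabla a$ has no divergence at interior vertices. The flow $\gamma_v+\omega_b-\gamma_{v'}-\gamma_b$ is divergence free. We write it as $d\tau_b$, with $\tau_b$ supported within $C\ell$ of $v$.

Introduce variables $a_X\in[0,2\pi)$ and $n_b\in2\pi\mathbb Z$, and set
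\begin{equation}
u=\nabla a+n,\qquad T=\sum_Xa_X{\bf1}_X+\sum_bu_b\tau_b .
\end{equation}
On $\Lambda$ we have
\[
dT=\sum_bu_b\omega_b-\sum_bn_b\gamma_b+\sum_v({\rm div}\,u)_v\gamma_v .
\]
Only interior vertices contribute, and there ${\rm div}\,u={\rm div}\,n\in2\pi\mathbb Z$. The last two sums are therefore invisible Dirac strings:
\begin{equation}
dT\equiv\sum_bu_b\omega_b\pmod{2\pi}.
\label{string}
\end{equation}

Sample $(a,n)$ with weight $\exp(-\frac\lambda2\sum_bu_b^2)$, independently of $\theta$ and the centers, and put $\Theta=\theta-T$ modulo $2\pi$. The measure $[d\theta]$ is translation invariant. By (\ref{tildeU}) and (\ref{string}), the conditional law of $(a,n)$, given $\Theta$ and the centers, has weight $e^{-V}$ with
\begin{equation}
V=\frac\lambda2\sum_bu_b^2+W(u),\qquad F=d\Theta .
\label{posterior}
\end{equation}

Now add the same angle $\chi$ to all $a_X$ modulo $2\pi$, and adjust $n$ so that $u$ is unchanged. This bijection preserves the law (\ref{posterior}). Modulo $2\pi$, it changes $T$ by $\chi\sum_X{\bf1}_X$, which is the gauge transformation by $\chi$ of all sites above the plane. So it multiplies $f(\Theta+T)$ by $e^{\pm i\chi}$. Hence
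\begin{equation}
\E\,[\,f(\Theta+T)\mid\Theta,\hbox{centers}\,]=0 .
\label{meanzero}
\end{equation}

\medskip\noindent{\bf (IV) Variance bound.}
We use a theorem of Wu \cite[Theorem 2.1]{wu}. Let $\zeta_j$ be finitely many real random variables with finite second moments. Suppose that changing $\zeta_k$ by $\delta$ moves the conditional law of $\zeta_j$ by at most $D_{jk}|\delta|$ in the Wasserstein distance. If the matrix $D$ has spectral radius $r_D<1$, then
\begin{equation}
(1-r_D)\,{\rm Var}(\psi)\le\sum_j\E\,{\rm Var}_j(\psi),
\label{wu}
\end{equation}
where ${\rm Var}_j$ is the variance in $\zeta_j$ with the other variables fixed.

We apply this to (\ref{posterior}), with the $a_X$ and $n_b$ as the $\zeta_j$. Second moments are finite because $W$ is bounded. Since $V$ is defined for all real arguments, we may vary $\zeta_k$ continuously. The derivative of the conditional mean of a Lipschitz function of $\zeta_j$ is then minus its covariance with $\partial_kV$. This gives
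\[
D_{jk}\le\sup{\rm Var}_j(\zeta_j)\cdot\sup|\partial_j\partial_kV|\qquad(j\ne k).
\]
The variance of $a_X$ is at most $\pi^2$.

For $n_b$ we use $\partial_b^2V\ge\lambda/2$. Let $q_k$ be the conditional probability of the value $k$ steps to the right of the most likely one. With $\delta=2\pi^2\lambda$, convexity gives $q_{k+1}\le e^{-\delta k}q_k$, and so $q_k-q_{k+1}\ge\delta kq_{k+1}$. Multiplying by $k+1$ and summing, we obtain $\sum_kk(k-1)q_k\le1/\delta$. The same holds on the left. As $k^2\le2k(k-1)+1$, the variance of $n_b$ is at most
\[
4\pi^2(1+4/\delta)\le9/\lambda .
\]

The matrix $\lambda\delta_{bb'}+K_{bb'}$ has row sums at most $2\lambda$. Each edge borders two squares, and each square has four edges. Therefore
\begin{align*}
\sum_{b'}D_{bb'}&\le9\varepsilon/\lambda, & \sum_XD_{bX}&\le36,\\
\sum_bD_{Xb}&\le8\pi^2\lambda, & \sum_{X'}D_{XX'}&\le16\pi^2\lambda .
\end{align*}
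The positive vector with $w_X=1$ and $w_b=144$ then satisfies $Dw\le w/2$. Hence $r_D\le1/2$, for every $\Theta$ and every choice of centers.

Each variable $\zeta_j$ moves only the links in a cube $Q_j$ of side $C\ell$ inside the slab. These cubes can be chosen independently of the centers, and each link lies in a bounded number of them. Let $f_j$ be the average of $f$ over the links of $Q_j$ with the uniform measure. Then $f_j(\Theta+T)$ does not depend on $\zeta_j$. So ${\rm Var}_j(f)$ is at most the conditional mean of $|f-f_j|^2$.

We combine this with (\ref{meanzero}) and (\ref{wu}), and average over $\Theta$ and the centers. Since $\Theta+T=\theta$ has the equilibrium distribution,
\begin{equation}
\|f\|^2\le2\sum_j\|f-f_j\|^2 .
\end{equation}
Given all other variables, the links of $Q_j$ have a density between $e^{-C\ell^3}$ and $e^{C\ell^3}$. The Poincar\'e inequality on a torus thus gives
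\[
\|f-f_j\|^2\le e^{2C\ell^3}\sum_{e\subset Q_j}\|\partial_ef\|^2 .
\]
This proves (\ref{slab}), and with it (\ref{main}).

\medskip\noindent{\bf (V) Loss of memory.}
It remains to bound $\Pt$. For a smooth observable $\psi$,
\[
\partial_e\Pi\psi=\Pi\partial_e\psi-{\rm Cov}_J(\psi,\partial_eH).
\]
The covariance matrix of the forces is
\[
{\rm Cov}_J(\partial_eH,\partial_{e'}H)=\langle\partial_e\partial_{e'}H\rangle_J-\partial_e\partial_{e'}U(d\theta).
\]
By Lemma~\ref{lem:eff} its absolute row sums are bounded, so its norm is at most $C$. It follows that $\sum_e|{\rm Cov}_J(\psi,\partial_eH)|^2\le C\langle|\psi|^2\rangle_J$.

If $\psi$ has charge $(x,y)$, then so does $\Pi\psi$, and (\ref{main}) yields
\[
\sigma R\,\|\Pi\psi\|^2\le\D(\Pi\psi)\le2\D(\psi)+C\|\psi\|^2 .
\]
Take $\psi=e^{-t\G/2}\psi_0$ with $\|\psi_0\|=1$. The spectral theorem gives $\D(\psi)\le1/t$. Therefore, on observables of charge $(x,y)$,
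\[
\Pt=\|\Pi e^{-t\G}\Pi\|=\|\Pi e^{-t\G/2}\|^2\le\frac{C(1+t^{-1})}R .
\]
This completes the proof of Theorem~\ref{th:conf}. \qed

\subsection{Higgs Phase}
\label{ssec:higgs}

We now prove Theorem~\ref{th:higgs}. We read the relative phase by averaging $J(\gamma)$ over random paths. This method was used in Refs.~\cite{abbe,gs} for independent noise, which is the case $g_2=g_3=0$. We add a cluster expansion to treat the correlations.

The angles $\vartheta_{x\mu}=\theta_{x\mu}-\varphi_{x+\mu}+\varphi_x$ have the distribution
\[
{\rm const}\times\prod_e\nu_{g_1}(d\vartheta_e)\prod_p(1+y_p).
\]
Here $1+y_p$ is the Boltzmann factor of the $g_2$ and $g_3$ terms on the plaquette $p$, normalized to one at $\vartheta=0$. As $g_1\to\infty$, the $L^4$ norm $\eta$ of $y_p$ in the product measure tends to zero, and $m_1=I_1(g_1)/I_0(g_1)$ tends to one.

For a link field $j$ with values $0,\pm1$, write
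\[
w(j)\equiv\langle e^{i\sum_ej_e\vartheta_e}\rangle=m_1^{\sum_e|j_e|}\,\frac{\Xi(j)}{\Xi(0)} .
\]
The quantity $\Xi(j)$ is the integral of $\prod_p(1+y_p)$ against the product of the complex measures $m_1^{-|j_e|}e^{ij_e\vartheta_e}\nu_{g_1}(d\vartheta_e)$. Each of these has total mass one. Expanding in the $y_p$ therefore gives a gas of polymers, which are sets of plaquettes connected through links.

The activity of a polymer depends only on $j$ on its own links. Each link lies in at most four plaquettes, so the generalized H\"older inequality bounds the activity of $n$ plaquettes by $(\eta/m_1^4)^n$. For small $\eta$, the theorem of Koteck\'y and Preiss \cite{kp} shows that $\Xi(j)\ne0$ and that $\ln\Xi(j)$ is an absolutely convergent sum over clusters. The clusters of size at least $n$ through a given link contribute at most $C(C\eta)^n$, uniformly in $j$.

Let $\gamma,\gamma'$ be simple paths that traverse their common links in the same direction. In
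\[
\ln\Xi(\gamma-\gamma')-\ln\Xi(\gamma)-\ln\Xi(-\gamma')+\ln\Xi(0),
\]
all clusters cancel except those that meet both paths. The powers of $m_1$ leave a factor $m_1^{-2|\gamma\cap\gamma'|}$. Hence
\begin{equation}
\left|\frac{w(\gamma-\gamma')}{w(\gamma)\,w(-\gamma')}\right|\le e^{\delta I(\gamma,\gamma')},\qquad
I(\gamma,\gamma')=\sum_{e\in\gamma,\,e'\in\gamma'}e^{-|e-e'|},
\end{equation}
where $\delta\to0$ as $g_1\to\infty$.

For a random path $\gamma$ from $x$ to $y$, define $f=\E_\gamma[J(\gamma)/w(\gamma)]$. Since $J(\gamma)=S_y\bar S_xe^{i\vartheta(\gamma)}$, we have $(f,S_y\bar S_x)=1$. With $\gamma'$ an independent copy of $\gamma$,
\begin{equation}
\M(x,y)\ge\|f\|^{-2}\ge\big(\E\,e^{\delta I(\gamma,\gamma')}\big)^{-1}.
\label{secondmoment}
\end{equation}

Benjamini, Pemantle and Peres \cite[Theorem 1.3]{bpp} constructed a random infinite path $\Gamma$ from the origin, with steps $\hat1,\hat2,\hat3$, such that two independent copies satisfy $\E\,e^{a|\Gamma\cap\Gamma'|}<\infty$ for some $a>0$. Here $|\Gamma\cap\Gamma'|$ counts common links. For any bijection $\tau$ of the links,
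\[
\E\,e^{a|\Gamma\cap\tau\Gamma'|}=\sum_A(e^a-1)^{|A|}\,\mathbb P(A\subset\Gamma)\,\mathbb P(A\subset\tau\Gamma')\le\E\,e^{a|\Gamma\cap\Gamma'|}
\]
by the Schwarz inequality, the sum being over finite sets of links. Every ordered pair of links is related by exactly one bijection $(z,\mu)\to(z+v,\mu+s)$, with $s$ taken modulo three. Jensen's inequality over these bijections shows that
\[
I_c=\sum_{e\in\Gamma,\,e'\in\Gamma'}e^{-c|e-e'|}
\]
has a finite exponential moment for every $c>0$.

Suppose that $y=x+2k\hat3$. Take the first $k$ steps of $\Gamma$, starting at $x$. Replace each step $\hat\mu$ with $\mu=1,2$ by a step $\pm\hat\mu$ followed by a step $\hat3$. Since $2k\le L$, the two signs can be fixed so that the path stays in $\Lambda$. Continue to $y$ by reflecting this path in the plane halfway between $x$ and $y$.

Two such paths traverse their common links in the same direction. The replacement distorts distances by a bounded factor, and reflecting one of two points in the lower half cannot bring them closer. So $I(\gamma,\gamma')\le CI_c$, with absolute constants. By (\ref{secondmoment}), $\M(x,y)\to1$ as $g_1\to\infty$, uniformly in $k$ and $L$. The same holds along the other axes, and for neighboring sites with $\gamma$ a single link.

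Finally, $\sqrt{1-\M(x,y)}$ is the distance from $S_y\bar S_x$ to the functions of $J$. It obeys the triangle inequality in $x,y$, because $|\Pi(S_y\bar S_x)|\le1$. Any two sites are joined by at most three axial segments of even length and three links. This proves Theorem~\ref{th:higgs}. \qed

\subsection{Coulomb Phase of the Z(2) Model}
\label{ssec:z2}

Theorem~\ref{th:z2} is included for comparison. Its proof uses the standard decoding of flux loops \cite{dennis}. Related results on the memory of topological sectors are in Refs.~\cite{stahl,thorngren}.

Call $p$ frustrated if $J(\partial p)=-1$. Two plaquettes are adjacent if they belong to a common elementary cube, and the frustrated ones split into clusters. A cluster $\Gamma$ has an even number of faces in each cube. It is therefore the frustrated set of some configuration $\tau_\Gamma$, which we fix once and for all.

If $|\Gamma|\le cL$, we choose $\tau_\Gamma=1$ outside a box of side $C|\Gamma|$ around $\Gamma$. This is possible because the surface separating such a box from the rest of $\Lambda$ is a sphere or a disc without frustration. A gauge transformation makes $\tau_\Gamma=1$ on that surface, and we extend it by $1$.

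A given set $\Gamma$ is a cluster with probability at most $e^{-2g_2|\Gamma|}$. To see this, write the contributing configurations as $J=\tau_\Gamma J'$, where $J'$ is unfrustrated on $\Gamma$ and its neighbors. Their total weight is
\[
e^{-2g_2|\Gamma|}\sum_{J'}w_0(J')\,Z_S(\tau_\Gamma J').
\]
Here $w_0$ is the plaquette weight times the indicator of the constraint, and $Z_S$ is the neuron partition function. Both have nonnegative Fourier coefficients when $g_i\ge0$. The sum can therefore only increase if $\tau_\Gamma$ is replaced by $1$, and it is then at most the full partition function.

There are at most $(10e)^n$ connected sets of $n$ plaquettes through a given one. For $g_2\ge2$ we have $10e\cdot e^{-2g_2}<1/2$, so cluster sizes have exponential tails.

Define
\[
f(J)=J(\gamma)\prod_{\Gamma}\tau_\Gamma(\gamma),
\]
where the product is over the clusters of $J$ and $\gamma$ is any path from $x$ to $y$. The field $J\prod_\Gamma\tau_\Gamma$ is unfrustrated, so $f$ does not depend on $\gamma$. It has charge $(x,y)$ and modulus one.

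Flip a link $e$ at distance $d$ from $\{x,y\}$. Let $n$ be the total size of the clusters that contain or are adjacent to a plaquette around $e$. All other clusters are unchanged. If $n+4\le cd$ with $c$ small, then $J\prod_\Gamma\tau_\Gamma$ changes only within distance $d/4$ of $e$. Since $d\le L$, the path $\gamma$ can avoid this region, and $f$ does not change.

So the flip changes $f$ with probability at most $Ce^{-cd}$. Summing over $e$ gives $\D(f)\le C$, and Jensen's inequality gives $\Pt\ge e^{-Ct}$. The bound on $\M$ was proved in Sect.~\ref{ssec:eff}. \qed

\subsection{Comparison with Mean Field Theory}

Table~1 collects the results. The entries describe the behavior as $R\to\infty$, and the first row uses (\ref{recalllearn}).

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
model & region & $\Pt$ & $\M$ & phase\\ \hline
U(1) & $g_1\ge g_*(g_2,g_3)$ & $>0$ & $>0$ & Higgs\\ \hline
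U(1) & $\kappa<1/3$, any $g_2$ & $0$ & $0$ & confinement\\ \hline
Z(2) & $\kappa<1/6$, $g_2\ge2$, $g_1,g_3\ge0$ & $>0$ & $0$ & Coulomb\\ \hline
\end{tabular}

\smallskip
Table 1. Proved phases and their order parameters.
\end{center}

(i) In the MFT of Ref.~\cite{fm}, with $m=\langle S_x\rangle_0$ and $p=\langle J_e\rangle_0$, the neuron equation reads
\[
m=I_1(s)/I_0(s),\qquad s=6(g_1p+4g_3p^3)\,m .
\]
For $\kappa<1/3$ its only solution is $m=0$, while $p\to1$ as $g_2\to\infty$. So MFT predicts a Coulomb phase throughout this strip once $g_2$ is large. For $g_1,g_3\ge0$, the value $\kappa=1/3$ is exactly the limit of the mean-field Higgs--Coulomb boundary. Theorem~\ref{th:conf} shows that the whole strip is confining. The confinement--Coulomb transition of MFT does not occur in it.

(ii) For any $g_2$ and $|g_3|<1/12$, increasing $g_1$ takes the U(1) network from a phase where both order parameters vanish to one where both are positive. This transition is compatible with complementarity \cite{os,fs}, because $\Pt$ and $\M$ are not local observables.

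(iii) The combination $\Pt\to0$ with $\M$ bounded below is excluded by (\ref{recalllearn}). The corresponding observation in MFT is therefore exact.

\section{Discussion}
\label{sec:discussion}

We have shown that the U(1) network with $\kappa<1/3$ cannot hold a long-range pattern in its synapses, however large $c_2$ is and whatever reading rule is used. For $\kappa<1/6$, $g_2\ge2$ and nonnegative couplings, the Z(2) network with the \emph{same} parameters can. In this region the difference between the classical and the quantum network is a difference of phase.

Theorem~\ref{th:conf} also has a quantum-mechanical meaning. The operator $e^{-H/2}\G e^{H/2}$ is a local gauge-invariant Hamiltonian with ground state $e^{-H/2}$. The state $fe^{-H/2}$ contains two static charges dressed by the gauge field, and its energy is $\D(f)/\|f\|^2$. Thus (\ref{main}) is separation-of-charge confinement with a linear potential for this Hamiltonian, which is not the transfer-matrix Hamiltonian considered in Refs.~\cite{gm1,gm2}. The dressing $S_y\bar S_x$ has energy $2\alpha$, so the string does break if neurons are allowed in the dressing.

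The proof of (\ref{slab}) uses the couplings only through Lemma~\ref{lem:eff} and the boundedness of the local energies. It applies to any three-dimensional U(1) action with these properties. In particular it covers $c_1=c_3=0$, where the bound for arbitrary dressings also appears to be new.

Our results have limits. They concern equilibrium, so a freshly imprinted pattern may still survive for a long transient time. The constant $\sigma$ given by the proof is extremely small. We have not proved a mass gap for neutral observables. We have also not determined the phase for $\kappa\ge1/3$ and $g_1<g_*$, which includes the part of the mean-field Coulomb region that lies above $\kappa=1/3$ at finite $g_2$.

We close with some problems for future work.

\noindent
- Deciding whether learning implies recalling in the U(1) model for all nonnegative couplings.

\noindent
- A bound on $g_*$ that is uniform in $g_2\ge0$.

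\noindent
- The true size of $\sigma$ at large $g_2$, and the true decay of $\Pt$ with $R$.

\noindent
- Networks with long-range connections, where the three-dimensional geometry is lost.

\end{document}
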